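# Subnormal Cauchy duals of 2-isometries: rigidity and new examples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anand, Chavan, Jabłoński and Stochel proved that the Cauchy dual $T'$ of a $2$-isometry $T$ can fail to be subnormal. We determine when it is subnormal for several large classes of operators. If $T^*T-I$ has finite rank, then $T'$ is subnormal exactly when $T^2$ is a quasi-Brownian isometry. For the shift on a Dirichlet-type space $\mathcal D(\mu)$, where $\mu$ is any measure outside the Szegő class, $T'$ is subnormal exactly when $\mu$ is carried by two antipodal points. In the Szegő class we prove a regularity theorem, settle the measures whose density is a trigonometric polynomial, and give a finite criterion for positive rational weights. The criterion produces nonconstant weights with subnormal Cauchy dual. We also construct, for each $k$, a cyclic $2$-isometry whose Cauchy dual is $k$-hyponormal but not subnormal.

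## 1. Introduction

Let $\mathcal H$ be a complex Hilbert space. A bounded operator $S$ on $\mathcal H$ is *subnormal* if it has a normal extension. It is *$k$-hyponormal* if
$$\sum_{i,j=0}^k\langle S^jx_i,S^ix_j\rangle\ge0,\qquad x_0,\dots,x_k\in\mathcal H.$$
Subnormal operators are $k$-hyponormal for all $k$, and $1$-hyponormality means $S^*S\ge SS^*$.

An operator $T$ is a *$2$-isometry* if $T^*\Delta_TT=\Delta_T$, where $\Delta_T=T^*T-I$. In that case $\Delta_T\ge0$ by [13, Lemma 1], so Shimorin's *Cauchy dual* $T'=T(T^*T)^{-1}$ (see [16]) is a contraction. A $2$-isometry is *quasi-Brownian* if $\Delta_TT=\Delta_T^{1/2}T\Delta_T^{1/2}$.

By a result of Athavale [4], $T'$ is subnormal for every $2$-isometric unilateral weighted shift. Chavan [6] asked whether this persists for general operators. Anand, Chavan, Jabłoński and Stochel gave counterexamples on directed trees [2, Examples 6.6 and 7.10], and later a cyclic one [3]. They also proved that $T'$ is subnormal if $T$ is quasi-Brownian or satisfies the *kernel condition* $T^*T(\ker T^*)\subseteq\ker T^*$ [2, Theorems 3.3 and 4.5].

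What remains is a classification problem. Every cyclic analytic $2$-isometry is unitarily equivalent to the shift on a Dirichlet-type space $\mathcal D(\mu)$ [14], and Chavan, Ghara and Reza [7] posed the second of the following questions.

**Problem.** *Which $2$-isometries have a subnormal Cauchy dual? For which measures $\mu$ is this true of the shift on $\mathcal D(\mu)$?*

The paper [7] contains a criterion in the form of infinitely many matrix inequalities, and proves subnormality for measures carried by two antipodal points. These measures and the multiples of Lebesgue measure are the only positive cases we know of in the literature. Khasnis and Sholapurkar [11] proved failure for two unit masses at a right angle, and suggested that antipodality is necessary for two-point measures. We recall, but have not consulted, later preprints by these authors and collaborators on other two-point measures and on three equally spaced points. No priority is claimed for those cases.

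In this paper we give necessary and sufficient conditions. Section 2 shows that $T'$ is subnormal as soon as $T^2$ is quasi-Brownian (Theorem 2.3). Section 3 proves the converse for a class containing all $2$-isometries with $\Delta_T$ of finite rank. In this class $2$-hyponormality of $T'$ already implies subnormality (Theorem 3.2).

Sections 4 and 5 concern $\mathcal D(\mu)$. Write $\mu=w\,m+\mu_s$, where $m$ is normalized Lebesgue measure and $\mu_s$ is singular. Theorems 4.1, 4.4 and 5.2 combine into the following statement.

> *Suppose that $\int\log w\,dm=-\infty$, or that $w$ is a trigonometric polynomial, or that the $C^\infty$ singular support of $\mu$ has positive Lebesgue measure. Then the Cauchy dual of the shift on $\mathcal D(\mu)$ is subnormal if and only if $\mu$ is a multiple of $m$ or is carried by two antipodal points.*

This covers every singular measure, in particular every finitely supported one, and every measure whose support is not the whole circle. The same list is not correct for all measures. Theorem 5.4 gives a finite criterion for positive rational weights, and Section 6 uses it to construct nonconstant weights with subnormal Cauchy dual. The same family contains counterexamples that are $k$-hyponormal for any prescribed $k$ (Theorem 6.2). We do not classify all measures of the Szegő class (see Remark 6.3).

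We shall use Agler's criterion in the following form.

**Theorem 1.1** ([1, Theorem 3.1]). *An operator $S$ is a subnormal contraction if and only if $B_n(S):=\sum_{j=0}^n(-1)^j\binom nj S^{*j}S^j\ge0$ for all $n\ge1$.*

The unit disc and unit circle are denoted by $\mathbb D$ and $\mathbb T$, and $dA$ is normalized area measure on $\mathbb D$. We write $\mathcal P$ for the polynomials in $z$, $\partial$ for $\partial/\partial z$, and $\hat f(n)$ for the Taylor coefficients of $f$. For a measure $\mu$ on $\mathbb T$ we put $\hat\mu(n)=\int\bar\lambda^n\,d\mu(\lambda)$. The closure of $\mathcal P$ in $L^2(\nu)$ is $P^2(\nu)$, and $M_z$ is multiplication by $z$.

## 2. A reduction to the defect space

This section transfers the problem to the closed range of $\Delta_T$ and derives a sufficient condition for subnormality. Related reductions appear in [5, Theorem 3.4] for $\Delta_T$-regular concave operators, and in [7, Section 3] for de Branges–Rovnyak spaces.

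Throughout Sections 2 and 3, $T$ is a $2$-isometry on $\mathcal H$. Let $\mathcal E=\overline{\operatorname{ran}\Delta_T}$ and define $J\colon\mathcal H\to\mathcal E$ by $Jx=\Delta_T^{1/2}x$. Since $\|JTx\|=\|Jx\|$, there is a unique isometry $U$ on $\mathcal E$ with $UJ=JT$. We call it the *defect isometry* of $T$. Set
$$\Delta_0=\Delta_T|_{\mathcal E}=JJ^*,\qquad Q=(I+\Delta_0)^{-1/2},\qquad C=QUQ,\qquad E=QJ.$$
The operator $\Delta_0$ is injective, $C$ is a contraction, and $E$ has dense range. From $T'^*T'=(T^*T)^{-1}$ and $J(T^*T)^{-1}=Q^2J$ we get
$$E^*E=I-T'^*T',\qquad ET'=CE.\tag{2.1}$$

Part (ii) of the next lemma is in the spirit of the weak subnormality results of [9]. We give a direct proof.

**Lemma 2.1.** *The following statements hold:*

*(i) $T'$ is subnormal if and only if $C$ is subnormal;*

*(ii) if $T'$ is $2$-hyponormal, then $C$ is hyponormal.*

*Proof.* (i) By (2.1), $B_{n+1}(T')=E^*B_n(C)E$ for $n\ge0$. As $E$ has dense range, Theorem 1.1 applies.

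(ii) Put $S=T'$. By assumption, $[\xi,\eta]=\sum_{i,j=0}^2\langle S^j\xi_i,S^i\eta_j\rangle$ is a positive semidefinite form on $\mathcal H^3$. Fix $x,y\in\mathcal H$ and let
$$\xi^{(n)}=(S^nx,S^ny,0),\qquad \eta^{(n)}=(0,S^{n+1}x,S^{n+1}y),$$
$$\gamma_n=\|S^nx\|^2+2\operatorname{Re}\langle S^{n+1}x,S^ny\rangle+\|S^{n+1}y\|^2.$$
Expanding the form gives
$$[\xi^{(n)},\xi^{(n)}]=\gamma_n,\qquad[\eta^{(n)},\xi^{(n)}]=\gamma_{n+1},\qquad[\eta^{(n)},\eta^{(n)}]=\gamma_{n+2}.$$
Positivity at $\xi^{(n)}-\eta^{(n)}$ shows that $\{\gamma_n\}$ is convex. It is also bounded, hence nonincreasing. By (2.1),
$$0\le\gamma_0-\gamma_1=\|Ex\|^2+2\operatorname{Re}\langle CEx,Ey\rangle+\|CEy\|^2.$$
By density we may replace $Ey$ by any $g\in\mathcal E$ and $Ex$ by $-C^*g$. This yields $\|C^*g\|\le\|Cg\|$. ∎

**Lemma 2.2.** *For $n\ge1$, $T^n$ is quasi-Brownian if and only if $U^n\Delta_0=\Delta_0U^n$.*

*Proof.* We have $\Delta_{T^n}=n\Delta_T$, so $T^n$ is a $2$-isometry. The identity $\Delta_TT^n=\Delta_T^{1/2}T^n\Delta_T^{1/2}$ reads $\Delta_0^{1/2}U^nJ=U^n\Delta_0^{1/2}J$, and $J$ has dense range. ∎

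In particular, the square of a quasi-Brownian isometry is quasi-Brownian. The following theorem therefore extends the subnormality assertion of [2, Theorem 4.5].

**Theorem 2.3.** *If $T$ is a $2$-isometry and $T^2$ is quasi-Brownian, then $T'$ is subnormal.*

*Proof.* By Lemma 2.2, $Q$ commutes with $U^2$. Let $W$ be the minimal unitary extension of $U$. The spaces $W^{-2n}\mathcal E$, $n\ge0$, increase and have dense union. On this union define
$$\widetilde Q\,W^{-2n}x=W^{-2n}Qx,\qquad x\in\mathcal E.$$
The definition is consistent because $QU^2=U^2Q$. It gives a bounded positive operator that extends $Q$ and commutes with $W^2$. Thus $W\widetilde Q^2W^*=W^*\widetilde Q^2W$, so $\widetilde QW\widetilde Q$ is a normal extension of $C$. Now apply Lemma 2.1(i). ∎

## 3. The Cauchy dual subnormality problem via the defect isometry

We now prove a converse of Theorem 2.3 when $U$ is unitary. The argument rests on a rank estimate. Write $\varphi(t)=t/(1+t)$.

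**Lemma 3.1.** *The rank of $\Delta_0-U\varphi(\Delta_0)U^*$ is at most $\dim\ker T^*$.*

*Proof.* The orthogonal projection onto $\ker T^*$ is $P=I-T(T^*T)^{-1}T^*$. Since $JT=UJ$,
$$JPJ^*=\Delta_0-UJ(T^*T)^{-1}J^*U^*=\Delta_0-U\varphi(\Delta_0)U^*.\qquad∎$$

**Theorem 3.2.** *Let $T$ be a $2$-isometry whose defect isometry $U$ is unitary. Assume that*

*(a) $\dim\ker T^*<\infty$, or*

*(b) the spectral measure of $U$ is singular with respect to $m$.*

*Then the following conditions are equivalent:*

*(i) $T'$ is subnormal;*

*(ii) $T'$ is $2$-hyponormal;*

*(iii) $T^2$ is quasi-Brownian.*

*In case (a) they imply $\operatorname{rank}\Delta_T\le2\dim\ker T^*$.*

*Proof.* By Theorem 2.3, it is enough to derive (iii) and the rank bound from (ii). By Lemma 2.1(ii), $C^*C\ge CC^*$, that is, $U^*Q^2U\ge UQ^2U^*$. Put $\Delta_j=U^j\Delta_0U^{-j}$ for $j\in\mathbb Z$. Taking inverses gives $\Delta_{-1}\le\Delta_1$, and conjugating by powers of $U$ gives
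$$\Delta_j\le\Delta_{j+2},\qquad j\in\mathbb Z.\tag{3.1}$$
By Lemma 2.2, condition (iii) is the equality $\Delta_0=\Delta_2$.

*Case (a).* Let $n=\dim\ker T^*$. By (3.1), the bounded sequences $\Delta_{2j}$ and $\Delta_{2j+1}$ have strong limits $X_0$ and $X_1$ as $j\to\infty$. The operator $X_0$ is injective because $X_0\ge\Delta_0$.

By Lemma 3.1, each $\Delta_j-\varphi(\Delta_{j+1})$ has rank at most $n$. This bound survives strong limits, so $X_0-\varphi(X_1)$ and $X_1-\varphi(X_0)$ have rank at most $n$. For positive $X$ and $Y$,
$$\varphi(X)-\varphi(Y)=(I+Y)^{-1}(X-Y)(I+X)^{-1}.$$
Hence $\varphi(X_1)-\varphi(\varphi(X_0))$ also has rank at most $n$. Adding, we find that
$$X_0-\varphi(\varphi(X_0))=2X_0^2(I+2X_0)^{-1}$$
has rank at most $2n$. This operator is injective, so $\dim\mathcal E\le2n$. Finally, $\Delta_2-\Delta_0$ is a positive operator of trace zero on a finite-dimensional space, and therefore vanishes.

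*Case (b).* We use the positive commutator argument of Putnam (cf. [12]). Let $K=\Delta_2-\Delta_0\ge0$. For every $N$,
$$\sum_{j=-N}^{N-1}U^{2j}KU^{-2j}=\Delta_{2N}-\Delta_{-2N}\le\|\Delta_0\|I.$$
So for $x\in\mathcal E$ the sequence $\{\langle K^{1/2}U^{-2j}x,K^{1/2}x\rangle\}_{j\in\mathbb Z}$ is square summable. By (b), it is the sequence of Fourier coefficients of a singular measure. That measure must be zero, and the term $j=0$ gives $K^{1/2}x=0$. ∎

If $\mathcal E$ is finite-dimensional, then $U$ is unitary and (b) holds automatically.

**Corollary 3.3.** *Conditions (i)–(iii) of Theorem 3.2 are equivalent for every $2$-isometry $T$ with $\operatorname{rank}\Delta_T<\infty$.*

## 4. The Cauchy dual subnormality problem for Dirichlet-type spaces

In this section we solve the problem outside the Szegő class and prove a regularity theorem valid for all measures.

Let $\mu=w\,m+\mu_s$ be a finite positive Borel measure on $\mathbb T$ with Poisson integral $P[\mu]$. The space $\mathcal D(\mu)$ consists of those $f\in H^2$ for which
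$$\|f\|_\mu^2=\|f\|_{H^2}^2+\int_{\mathbb D}|f'|^2P[\mu]\,dA<\infty.$$
From now on $T=T_\mu$ is $M_z$ on $\mathcal D(\mu)$. We use two standard facts.

- The polynomials are dense in $\mathcal D(\mu)$, $T$ is a $2$-isometry, and $\ker T^*$ consists of the constants [14].
- For $f\in\mathcal D(\mu)$, the dilations $f_r(z)=f(rz)$, $0<r<1$, are bounded in $\mathcal D(\mu)$ [15].

Integration in polar coordinates gives
$$\langle z^n,z^l\rangle_\mu=\delta_{nl}+\min\{n,l\}\,\hat\mu(l-n).\tag{4.1}$$
Hence $\|Jp\|^2=\int|p|^2d\mu$ for $p\in\mathcal P$. The map $Jp\mapsto p$ therefore identifies $U$ with $M_z$ on $P^2(\mu)$. In particular, the rank of $\Delta_T$ is the number of points of $\operatorname{supp}\mu$, finite or infinite.

The implication (iii)⇒(i) below is due to Chavan, Ghara and Reza [7, Theorem 2.4].

**Theorem 4.1.** *If $\int\log w\,dm=-\infty$, then the following conditions are equivalent:*

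*(i) $T_\mu'$ is subnormal;*

*(ii) $T_\mu'$ is $2$-hyponormal;*

*(iii) $\operatorname{supp}\mu\subseteq\{\lambda,-\lambda\}$ for some $\lambda\in\mathbb T$.*

*Proof.* Szegő's theorem [10, Chapter 4] states that
$$\inf_{p\in\mathcal P}\int|1-zp|^2d\mu=\exp\int\log w\,dm.$$
Here the infimum is zero, so $U$ is unitary and Theorem 3.2(a) applies. If (iii) holds, then $U^2$ is scalar, and (i) follows from Lemma 2.2 and Theorem 2.3. Clearly (i) implies (ii).

Assume (ii). By Theorem 3.2, $\operatorname{supp}\mu$ has at most two points and $U^2$ commutes with $\Delta_0$. Suppose the support is $\{\lambda_1,\lambda_2\}$ with $\lambda_1^2\ne\lambda_2^2$. Then $U$ is a polynomial in $U^2$, so it commutes with $\Delta_0$. Consequently
$$\Delta_0-U\varphi(\Delta_0)U^*=\Delta_0^2(I+\Delta_0)^{-1}$$
has rank two, contrary to Lemma 3.1. ∎

**Example 4.2.** Let $\mu=\delta_1+\delta_{-1}$. Then $T_\mu^2$ is quasi-Brownian, while the last computation shows that $T_\mu$ is not. Orthogonal sums of copies of $T_\mu$ show that the rank bound in Theorem 3.2 is sharp. ♢

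We turn to arbitrary $\mu$. Since $T'^*T=I$ and $T'^*1=0$, the operator $T'^*$ is the backward shift. Thus the vectors $e_n=T'^n1$ satisfy
$$\langle f,e_n\rangle_\mu=\hat f(n),\qquad f\in\mathcal D(\mu),\tag{4.2}$$
and their span is dense. If $T'$ is subnormal, the model for cyclic subnormal operators [8, §II.5] gives a probability measure $\nu$ on $\overline{\mathbb D}$ such that $e_n\mapsto z^n$ extends to a unitary from $\mathcal D(\mu)$ onto $P^2(\nu)$. We call $\nu$ the *dual measure*.

In this model $I-T'^*T'=\varphi(\Delta_T)$ has the quadratic form $\int|q|^2(1-|z|^2)\,d\nu$. Comparing ranks, we obtain:
$$\text{if $\nu|_{\mathbb D}$ is carried by $n<\infty$ points, then $\operatorname{supp}\mu$ has at most $n$ points.}\tag{4.3}$$

Put $h(z)=\sum_{n\ge1}\hat\mu(n)z^n$ and $Gp=\sum_{l\ge0}\langle p,z^l\rangle_\mu z^l$ for $p\in\mathcal P$. Using (4.1), one checks on monomials that
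$$Gp(z)=p(z)\bigl(1-zh'(z)\bigr)+\int_{\mathbb T}p(\lambda)\frac{z\lambda}{(\lambda-z)^2}\,d\mu(\lambda),\qquad z\in\mathbb D.\tag{4.4}$$
Given a dual measure $\nu$, an integer $N\ge3$ and $q\in\mathcal P$, define
$$\Phi_{N,q}(\lambda)=\int_{\overline{\mathbb D}}\overline{q(z)}\,(1-\lambda\bar z)^N\frac{z\lambda}{(\lambda-z)^2}\,d\nu(z),\qquad\lambda\in\mathbb T,$$
where the integrand is $0$ at $z=\lambda$. Since $|1-\lambda\bar z|=|\lambda-z|$, its $j$th derivative along $\mathbb T$ is $O(|\lambda-z|^{N-2-j})$. Hence $\Phi_{N,q}\in C^{N-3}(\mathbb T)$.

If $F$ is holomorphic near $\overline{\mathbb D}$, Fubini's theorem and Cauchy's formula give
$$\int_{\mathbb T}F\,\Phi_{3,q}\,dm=\int_{\mathbb D}z\,\partial\bigl[F\bar q\,(1-|z|^2)^3\bigr]\,d\nu.\tag{4.5}$$
Points $z\in\mathbb T$ contribute nothing here, because the integral in $\lambda$ is continuous in $z\in\overline{\mathbb D}$.

**Lemma 4.3.** *Suppose that $T_\mu'$ is subnormal with dual measure $\nu$. Then for $p,q\in\mathcal P$ and $N\ge3$,*
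$$\lim_{r\to1}\int Gp(rz)\,\overline{q(z)}\,d\nu(z)=\int p\bar q\,dm,\tag{4.6}$$
$$\int_{\mathbb D}p\bar q\,(1-|z|^2)^N(1-zh')\,d\nu+\int_{\mathbb T}p\,\Phi_{N,q}\,d\mu=0.\tag{4.7}$$

*Proof.* Let $f=q(T')1$. The Taylor series of $f_r$ converges in $\mathcal D(\mu)$, and $\overline{\hat f(l)}=\langle e_l,f\rangle_\mu=\int z^l\bar q\,d\nu$. So the integral on the left of (4.6) equals $\langle p,f_r\rangle_\mu$. The dilations are bounded and converge coefficientwise, hence weakly, to $f$. By (4.2), $\langle p,f\rangle_\mu=\int p\bar q\,dm$. This proves (4.6).

Apply (4.6) to the pairs $(z^jp,z^jq)$, multiply by $(-1)^j\binom Nj$ and sum over $j$. The right sides cancel. By (4.4), the integrand on the left is $\overline{q(z)}$ times
$$p(rz)(1-r|z|^2)^N\bigl(1-rzh'(rz)\bigr)+\int p(\lambda)(1-\lambda\bar z)^N\frac{rz\lambda}{(\lambda-rz)^2}\,d\mu(\lambda).$$
We have
$$|h'(\zeta)|\le\frac{\mu(\mathbb T)}{(1-|\zeta|)^2},\qquad1-r|z|^2\le2(1-r|z|),\qquad|\lambda-z|\le2|\lambda-rz|.$$
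Thus both terms are uniformly bounded, and the first tends to zero for $z\in\mathbb T$. Dominated convergence gives (4.7). ∎

**Theorem 4.4.** *Suppose that $\mu\ne0$ and $T_\mu'$ is subnormal. Then the closed set*
$$Z=\{\lambda\in\mathbb T:\Phi_{3,q}(\lambda)=0\text{ for all }q\in\mathcal P\}$$
*has Lebesgue measure zero, and $\mu$ has a $C^\infty$ density on $\mathbb T\setminus Z$. In particular, $\operatorname{supp}\mu_s\subseteq Z$.*

*Proof.* Suppose $m(Z)>0$. For $|\lambda|\ge1\ge|z|$ we have $|1-\lambda\bar z|\le|\lambda-z|$. So $\lambda^{-2}\Phi_{3,q}$ extends continuously to a bounded holomorphic function on $|\lambda|>1$. By boundary uniqueness, every $\Phi_{3,q}$ vanishes identically.

By (4.7) and the Stone–Weierstrass theorem, $(1-zh')\nu=0$ on $\mathbb D$. Hence $\nu|_{\mathbb D}$ is carried by a discrete subset of $\mathbb D\setminus\{0\}$. Polynomials in $z,\bar z$ are dense in $C^1(\overline{\mathbb D})$, so (4.5) gives $\int z\,\partial\Psi\,d\nu=0$ for all $\Psi\in C_c^\infty(\mathbb D)$. This rules out isolated atoms away from $0$. Therefore $\nu|_{\mathbb D}=0$, and (4.3) gives $\mu=0$, a contradiction.

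Now fix $\lambda_0\notin Z$ and $N\ge6$. Some $q$ satisfies $\Phi_{N,q}(\lambda_0)\ne0$. Indeed, otherwise the integral defining $\Phi_{N,q}(\lambda_0)$ would also vanish with $q(z)(1-r\bar\lambda_0z)^{3-N}$ in place of $q$. Letting $r\to1$ and using dominated convergence, we would get $\lambda_0\in Z$.

For this $q$ put $\sigma=\Phi_{N,q}\,\mu$. By (4.7) with $p=z^n$,
$$|\hat\sigma(-n)|\le c\max_{0\le t\le1}t^n(1-t)^{N-2}=O(n^{2-N}),\qquad n\to+\infty.$$
Let $\chi$ be a real smooth function, equal to $1$ near $\lambda_0$ and supported where $\Phi_{N,q}\ne0$. Then $g=\chi/\Phi_{N,q}$ belongs to $C^{N-3}(\mathbb T)$, so $\hat g(j)=O(|j|^{3-N})$. Splitting the sum at $|j|=n/2$, we obtain
$$\widehat{\chi\mu}(-n)=\sum_j\hat g(j)\,\hat\sigma(-n-j)=O(n^{4-N}).$$
Since $\chi\mu$ is real, its positive Fourier coefficients obey the same bound. So $\mu$ has a $C^{N-6}$ density near $\lambda_0$. As $\lambda_0$ and $N$ were arbitrary, the theorem follows. ∎

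## 5. The Cauchy dual subnormality problem for rational densities

When $w$ is rational, identity (4.7) becomes a differential equation for $\nu$. We solve this equation and deduce two classification results.

Throughout this section $w$ is a nonzero rational function. Being integrable, it has no poles on $\mathbb T$. Let $R$ be the monic polynomial whose zeros are the poles of $w$ in $\mathbb D$, counted with multiplicity. Put
$$H=zRw,\qquad\rho=\frac{1-zh'-w}{zw},\qquad L\Psi=\partial(H\Psi)+\rho H\Psi.$$
Both $H$ and $\rho H$ are holomorphic in $\mathbb D$. So the poles of $\rho$ in $\mathbb D$ lie in the finite set $Y=\{z\in\mathbb D:H(z)=0\}$. Let $Y_2$ be the set of multiple zeros of $w$ in $\mathbb D$. We consider the condition
$$\text{every pole of $\rho$ in $\mathbb D$ is simple and has a real residue greater than $-1$.}\tag{5.1}$$

Assume (5.1) for the moment. Then $w$ has no zero at $0$, since that would give $\rho$ a multiple pole. It has no pole at $0$ either, since that would give residue $-1$.

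The formula $\omega=\exp(2\operatorname{Re}\int\rho\,dz)$ defines a positive function on $\mathbb D\setminus Y$, up to a constant factor, and $\partial\omega=\rho\omega$. Near $a\in Y$ it equals $|z-a|^{2\kappa_a}$ times a positive smooth function, where $\kappa_a=\operatorname{Res}_a\rho$. Moreover,
$$(L\Psi)\,\omega=\partial(H\Psi\omega).\tag{5.2}$$
When Green's formula is applied to (5.2), a circle of radius $\varepsilon$ about $a\in Y$ contributes $O(\varepsilon^{2+2\kappa_a})$, because $H(a)=0$. Only the outer boundary contributes in the limit.

**Lemma 5.1.** *Suppose that $T_\mu'$ is subnormal, with $\mu_s$ arbitrary. Then (5.1) holds and, for a suitable choice of the constant factor in $\omega$,*
$$\nu|_{\mathbb D}=\omega\,dA+\sum_{a\in Y_2}t_a\delta_a,\qquad t_a\ge0.$$

*Proof.* By Theorem 4.4, $d\mu$ may be replaced by $w\,dm$ in (4.7) for $N=3$. Substitute $Rp$ for $p$ and apply (4.5) with $F=Rwp$. This gives $\int_{\mathbb D}L\Psi\,d\nu=0$ for $\Psi=p\bar q(1-|z|^2)^3$. Since $(1-|z|^2)^3h'$ is bounded, approximation in $C^1(\overline{\mathbb D})$ yields
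$$\int L\Psi\,d\nu=0,\qquad\Psi\in C_c^\infty(\mathbb D).\tag{5.3}$$

Thus $\partial\nu=\rho\nu$ on $\mathbb D\setminus Y$ in the sense of distributions. On any disc in this set let $u=\exp\int\rho\,dz$. The real distribution $|u|^{-2}\nu$ is annihilated by $\partial$, so it is constant. By connectedness, $\nu$ has a smooth density $\omega$ on $\mathbb D\setminus Y$ which is either identically zero or everywhere positive. The first alternative contradicts (4.3), because $\operatorname{supp}\mu=\mathbb T$.

Since $\log\omega$ is single-valued and $\partial\log\omega=\rho$, each residue $\kappa_a$ is real. Near $a$ we then have $\omega=|z-a|^{2\kappa_a}e^{2\operatorname{Re}g}$ with $g$ meromorphic. A pole of $g$ at $a$ would make $\omega$ grow at least like $e^{c/|z-a|}$ in a sector, contradicting integrability. So $g$ is holomorphic, and integrability gives $\kappa_a>-1$. This proves (5.1).

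By (5.2), the measure $\omega\,dA$ satisfies (5.3), and hence so does $\nu|_Y$. At a simple zero $a$ of $H$ we have $L\Psi(a)=(1+\kappa_a)H'(a)\Psi(a)$, which forces $\nu(\{a\})=0$. The remaining points of $Y$ form $Y_2$. ∎

**Theorem 5.2.** *Let $\mu=w\,m+\mu_s$, where $w$ is a nonzero trigonometric polynomial. Then $T_\mu'$ is subnormal if and only if $w$ is constant and $\mu_s=0$.*

*Proof.* If $\mu=\alpha m$, then $T_\mu$ is a weighted shift, and $T'_\mu$ is subnormal by [4].

Conversely, assume that $T'_\mu$ is subnormal. A nonconstant real trigonometric polynomial has a pole at $0$, which (5.1) excludes. So $w=\alpha>0$. Put $s=1/\alpha$. Then $\rho=(s-1)/z-sh'$ and $P[\mu_s]=\mu_s(\mathbb T)+2\operatorname{Re}h$. By Lemma 5.1,
$$\nu|_{\mathbb D}=c\,|z|^{2s-2}e^{-sP[\mu_s]}\,dA\quad\text{for some }c>0.$$
Since $\|f\|_\mu^2\ge(1+\alpha n)|\hat f(n)|^2$, formula (4.2) gives
$$\int|z|^{2n}\,d\nu=\|e_n\|_\mu^2\le\frac1{1+\alpha n}.$$
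Hence $\nu(\mathbb T)=0$. The function $P[\mu_s]$ has radial limit $0$ almost everywhere, so $n\int|z|^{2n}d\nu\to c$. Thus $c\le s$. If $\mu_s\ne0$, it follows that $\nu(\overline{\mathbb D})<\int s|z|^{2s-2}dA=1$, a contradiction. ∎

For the rest of the section let $\mu=w\,m$, with $w$ rational and strictly positive on $\mathbb T$. Then $h$ and all $Gp$ are holomorphic near $\overline{\mathbb D}$. If (5.1) holds, $\omega$ is smooth across $\mathbb T$. At $z=e^{i\theta}$ we have $w=\hat\mu(0)+2\operatorname{Re}h$, and so
$$\frac d{d\theta}\log\omega=-2\operatorname{Im}(z\rho)=\frac{2\operatorname{Im}(zh')}w=-\frac d{d\theta}\log w.$$
We may therefore normalize $\omega$ by $\omega w=1$ on $\mathbb T$. With this normalization, call a measure *admissible* if it has the form $\omega\,dA+\sum_{a\in Y_2}t_a\delta_a$ with $t_a\ge0$. If the zeros of $w$ are simple, then $\omega\,dA$ is the only admissible measure.

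Let $L_a^2$ denote the Bergman space. It embeds continuously in $L^2(\nu)$ for admissible $\nu$, since $\nu$ is finite and has bounded density near $\mathbb T$.

**Lemma 5.3.** *(i) $G$ extends to an isomorphism of $\mathcal D(\mu)$ onto $L_a^2$ such that $Ge_n=z^n$ and $GT'=M_zG$.*

*(ii) If (5.1) holds and $\nu$ is admissible, then*
$$\int L\Psi\,d\nu=\int_{\mathbb T}R\Psi\,dm,\qquad\Psi\in C^1(\overline{\mathbb D}).\tag{5.4}$$
*Moreover, the bounded Hermitian form*
$$\Lambda(f,g)=\int Gf\,\overline{Gg}\,d\nu-\langle f,g\rangle_\mu$$
*on $\mathcal D(\mu)$ vanishes whenever $f\in R\mathcal P$.*

*Proof.* (i) As $w$ is bounded above and below, $\mathcal D(\mu)$ is the classical Dirichlet space with an equivalent norm. It is dual to $L_a^2$ under the pairing $(g,f)=\sum_l\hat g(l)\overline{\hat f(l)}$, and $(Gp,f)=\langle p,f\rangle_\mu$. Hence $\|Gp\|_{L^2_a}$ is comparable to $\|p\|_\mu$, and $G\mathcal P$ is dense in $L^2_a$. By continuity, the $l$th coefficient of $Gf$ is $\langle f,z^l\rangle_\mu$ for all $f$. So (4.2) gives $Ge_n=z^n$, and the intertwining relation follows.

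(ii) The function $L\Psi$ vanishes on $Y_2$. By (5.2) and Green's formula, the left side of (5.4) is $\int_{\mathbb T}\bar zH\Psi\omega\,dm=\int_{\mathbb T}R\Psi\,dm$.

By (4.4) and Cauchy's formula,
$$G(Rp)=Rp\,(1-zh')+z(Rwp)'=Lp,\qquad p\in\mathcal P.\tag{5.5}$$
Taking $\Psi=p\,\overline{Gq}$ in (5.4), with $q\in\mathcal P$, we get
$$\int G(Rp)\,\overline{Gq}\,d\nu=\int Rp\,\overline{Gq}\,dm=\langle Rp,q\rangle_\mu.$$
Density of $\mathcal P$ finishes the proof. ∎

**Theorem 5.4.** *Let $\mu=w\,m$, where $w$ is rational, strictly positive on $\mathbb T$, and has $d$ poles in $\mathbb D$ counted with multiplicity. Then $T_\mu'$ is subnormal if and only if (5.1) holds and some admissible measure $\nu$ satisfies*
$$\int Gz^j\,\overline{Gz^l}\,d\nu=\delta_{jl}+\min\{j,l\}\,\hat\mu(l-j),\qquad0\le j,l<d.\tag{5.6}$$

*Proof.* If these conditions hold, then $\Lambda=0$ by Lemma 5.3(ii), because $\mathcal P$ is spanned by $R\mathcal P$ and $1,z,\dots,z^{d-1}$. So $G$ is an isometry into $L^2(\nu)$ that intertwines $T'$ with the normal operator $M_z$.

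Conversely, let $T'$ be subnormal with dual measure $\nu$. Now (4.6) reads
$$\int Gp\,\bar q\,d\nu=\int p\bar q\,dm,\qquad p,q\in\mathcal P.$$
Approximating $Gz^l$ uniformly by polynomials $q$ gives (5.6). Replacing $p$ by $Rp$ and using (5.5) shows that $\nu$ satisfies (5.4).

It remains to show that $\nu$ is admissible. By Lemma 5.1, (5.1) holds and $\nu|_{\mathbb D}$ is $c$ times an admissible measure for some $c>0$. Subtracting the two versions of (5.4) gives
$$\int_{\mathbb T}L\Psi\,d\nu=(1-c)\int_{\mathbb T}R\Psi\,dm.$$
If $\Psi=(1-|z|^2)/(Rw)$ near $\mathbb T$, then $L\Psi=-1$ and $\Psi=0$ on $\mathbb T$. Hence $\nu(\mathbb T)=0$. Taking $\Psi=1/R$ near $\mathbb T$ then gives $c=1$. ∎

## 6. The Cauchy dual subnormality problem for Poisson weights

We apply Theorem 5.4 to weights with one pole in $\mathbb D$. Fix $0<b<1$ and $0<\alpha<1-b^2$, and put $s=1/\alpha$. For $\beta>0$ let
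$$d\mu_\beta=\Bigl(\alpha+\beta\,\frac{1-b^2}{|1-bz|^2}\Bigr)dm.$$
It is convenient to parametrize $\beta$ by $a\in(0,b)$ through
$$\beta=\frac{\alpha(b-a)(1-ab)}{a(1-b^2)}.$$
This is a decreasing bijection of $(0,b)$ onto $(0,\infty)$. In these terms,
$$w(z)=\frac{\alpha b}a\cdot\frac{(z-a)(1-az)}{(z-b)(1-bz)},\qquad h(z)=\frac{\beta bz}{1-bz}.$$

The function $\rho$ has at most simple poles, located at $0$, $a$, $1/a$ and $1/b$. Its residues at $0$ and $1/b$ are $s-1$ and $1$. Its residue at $a$ is
$$\kappa=\frac{1-ah'(a)}{aw'(a)}=\frac{(b-a)^2}{(1-a^2)(1-b^2)}-\frac{s(b-a)(1-ab)}{b(1-a^2)}.\tag{6.1}$$
Since $z\rho(z)\to s-1$ at infinity, the residue at $1/a$ is $-1-\kappa$. Thus (5.1) means $\kappa>-1$, and the normalized density is
$$\omega_a(z)=\frac ab\,s|z|^{2s-2}\,|\psi_a(z)|^{2\kappa}\,\Bigl|\frac{1-bz}{1-az}\Bigr|^2,\qquad\psi_a(z)=\frac{z-a}{1-az}.\tag{6.2}$$
These formulas also make sense for $a=b$, where $\omega_b=s|z|^{2s-2}$ is a probability density. Put $\tau(a)=\int\omega_a\,dA$. As $d=1$ and $G1=1$, Theorem 5.4 says that
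$$T_{\mu_\beta}'\text{ is subnormal}\iff\kappa>-1\text{ and }\tau(a)=1.\tag{6.3}$$

**Lemma 6.1.** *There is $a_*\in(0,b)$ such that $\kappa>-1$ exactly when $a>a_*$. The function $\tau$ is continuous on $(a_*,b]$ and tends to $\infty$ as $a\downarrow a_*$. As $\varepsilon=b-a\downarrow0$,*
$$\|\omega_a-\omega_b\|_{L^1(dA)}=O(\varepsilon),\qquad\tau(a)=1-b^{2s-1}\varepsilon+O(\varepsilon^2).$$

*Proof.* Since $(1-a^2)(1-b^2)+(b-a)^2=(1-ab)^2$, formula (6.1) gives
$$1+\kappa=\frac{1-ab}{1-a^2}\Bigl(\frac{1-ab}{1-b^2}-\frac{s(b-a)}b\Bigr).$$
The last factor is affine in $a$. It equals $1$ at $a=b$, and it is negative at $a=0$ because $\alpha<1-b^2$. Let $a_*$ be its zero.

Continuity of $\tau$ follows from the local uniform integrability of (6.2) for $\kappa>-1$. As $a\downarrow a_*$, the pointwise limit of $\omega_a$ has a singularity of order $|z-a_*|^{-2}$. So $\tau(a)\to\infty$ by Fatou's lemma.

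Now let $\varepsilon\downarrow0$. Then $\kappa=-s\varepsilon/b+O(\varepsilon^2)$ and, uniformly on $\mathbb D$,
$$|\psi_a|^{2\kappa}=1+\kappa\log|\psi_a|^2+O(\varepsilon^2|\psi_a|^{-1}),$$
$$\Bigl|\frac{1-bz}{1-az}\Bigr|^2=1-2\varepsilon\operatorname{Re}\frac z{1-az}+O(\varepsilon^2).$$
The integrals $\int|\psi_a|^{-1}\omega_b\,dA$ stay bounded, which gives the $L^1$ estimate. The function $z/(1-az)$ has mean zero against $\omega_b$. By Jensen's formula,
$$\int\log|\psi_a|^2\,\omega_b\,dA=\int_0^1st^{s-1}\log\max\{t,a^2\}\,dt=-\frac{1-a^{2s}}s.$$
Therefore
$$\tau(a)=\Bigl(1-\frac\varepsilon b\Bigr)\Bigl(1+\frac\varepsilon b(1-b^{2s})\Bigr)+O(\varepsilon^2)=1-b^{2s-1}\varepsilon+O(\varepsilon^2).\qquad∎$$

**Theorem 6.2.** *Let $0<b<1$ and $0<\alpha<1-b^2$. Then:*

*(i) there exists $\beta>0$ such that $T_{\mu_\beta}'$ is subnormal;*

*(ii) for every $k\ge1$ and all sufficiently small $\beta>0$, the operator $T_{\mu_\beta}'$ is $k$-hyponormal but not subnormal.*

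*Proof.* (i) By Lemma 6.1, $\tau<1$ just to the left of $b$, and $\tau>1$ just to the right of $a_*$. Hence $\tau(a)=1$ for some $a\in(a_*,b)$, and (6.3) applies.

(ii) Small $\beta$ corresponds to small $\varepsilon=b-a$. Then $\tau=\tau(a)<1$, so $T'$ is not subnormal. Below, the constants $c_i>0$ do not depend on $\varepsilon$.

We first express the inner product of $\mathcal D(\mu_\beta)$ through $\omega_a$. Here $R=z-b$ and $\Lambda(1,1)=\tau-1$, so Lemma 5.3 gives
$$\langle f,g\rangle_{\mu_\beta}=\int Gf\,\overline{Gg}\,\omega_a\,dA+(1-\tau)f(b)\overline{g(b)}.$$
Define $\ell(q)=q(0)-\int q\,\omega_a\,dA$. Taking $g=1$ shows that $(1-\tau)f(b)=\ell(Gf)$.

Let $q_0,\dots,q_k\in\mathcal P$, $x_i=q_i(T')1$ and $F=\sum_i\bar z^iq_i$. Since $GT'^jx_i=z^jq_i$,
$$\sum_{i,j=0}^k\langle T'^jx_i,T'^ix_j\rangle_{\mu_\beta}=\int|F|^2\omega_a\,dA+\frac1{1-\tau}\sum_{i,j=0}^k\ell(z^jq_i)\,\overline{\ell(z^iq_j)}.\tag{6.4}$$

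Next we estimate $\ell$. Fix $r_0\in(b,1)$ and let $\Omega=\{r_0<|z|<1\}$. We have $\ell(z^n)=\int z^n(\omega_b-\omega_a)\,dA$. By Lemma 6.1, the disc $|z|\le r_0$ contributes $O(\varepsilon r_0^n)$.

For $r_0\le t\le1$ and $a$ near $b$, the function $\omega_a(te^{i\theta})$ is jointly real-analytic in $(a,t,\theta)$. So $(\omega_b-\omega_a)(te^{i\theta})$ extends holomorphically in $\theta$ to a fixed strip $|\operatorname{Im}\theta|\le\delta$, where it is $O(\varepsilon)$. Thus $\Omega$ contributes $O(\varepsilon e^{-\delta n})$. Choose $r$ with $\max\{r_0,e^{-\delta}\}<r<1$. By Cauchy's estimates,
$$|\ell(q)|\le c_1\varepsilon\max_{|z|=r}|q|,\qquad q\in\mathcal P.$$

Finally, $F$ solves the elliptic equation $\bar\partial^{k+1}F=0$. Interior estimates bound $F,\bar\partial F,\dots,\bar\partial^kF$ on $|z|=r$ by a constant times $\|F\|_{L^2(\Omega)}$. The functions $q_k,\dots,q_0$ are recovered from these derivatives by a triangular system, so
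$$\max_{|z|=r}|q_i|\le c_2\|F\|_{L^2(\Omega)},\qquad 0\le i\le k.$$
Also $\omega_a\ge c_3$ on $\Omega$, and $1-\tau\ge c_4\varepsilon$ by Lemma 6.1. Hence (6.4) is at least $(c_3-c_5\varepsilon)\|F\|_{L^2(\Omega)}^2$, which is nonnegative for small $\varepsilon$. The vectors $q(T')1$ are dense, so $T'$ is $k$-hyponormal. ∎

**Remark 6.3.** The operators in Theorem 6.2(i) do not satisfy the kernel condition, since on $\mathcal D(\mu)$ that condition holds only for multiples of $m$ [2, Proposition 2.8]. Their squares are not quasi-Brownian either. Indeed, $\Delta_0$ is compact because the Dirichlet space embeds compactly in $H^2$, so commutation with $\Delta_0$ would give $M_z^2$ an eigenvector in $P^2(\mu_\beta)$. Together with Theorem 6.2(ii), this shows that both implications (ii)⇒(i) and (i)⇒(iii) of Theorem 3.2 can fail when $U$ is not unitary, even if $\dim\ker T^*=1$.

The measures left undecided here all belong to the Szegő class and are smooth off a closed null set. We also do not know whether (5.6) has a solution with $d\ge2$. ♢
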